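\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bDe}{\boldsymbol\Delta}
\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
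\newcommand{\bz}{\mathbf z}
\newcommand{\cN}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\newcommand{\op}{o_{\P}(1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\DAN}{\mathrm{DAN}}
\newcommand{\MP}{Mar\v cenko--Pastur}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Sharp conditions for sample correlation matrices]{Sharp conditions for the \MP\ law of sample correlation matrices with dependent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of the sample correlation matrix of $n$ observations of $\bT^{1/2}\bz$, where $\bT$ is a correlation matrix, $\bz$ has i.i.d.\ coordinates distributed as a centered variable $\xi$, and the dimension is proportional to $n$. First, we find the exact condition under which the generalized \MP\ law holds for all $\bT$. It is $\E\xi^2<\infty$ for almost sure convergence, $\E|\xi|^3<\infty$ for complete convergence, and $V(x^2)/V(x)\to1$, where $V(x)=\E[\xi^2\wedge x^2]$, for convergence in probability. Second, we identify the limit for arbitrary $\bT$ and every $\xi$ in the domain of attraction of the normal law. It can differ from the limit for Gaussian data. Third, we characterize the pairs $(\xi,\bT)$ for which the generalized \MP\ law holds at all aspect ratios. If the limiting population spectrum is bounded, the same characterization is valid at each single aspect ratio.
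\end{abstract}
\maketitle

\section{Introduction}

Correlation matrices are the usual starting point of a multivariate analysis when the variables are measured on different scales. If the number of variables is comparable to the sample size, the sample eigenvalues are far from their population counterparts, and inference rests on the formula that links the two spectra. It is therefore important to know for which data this formula is correct.

Consider $n$ independent copies of $\bT^{1/2}\bz$, where $\bT$ is a $p\times p$ correlation matrix and $\bz$ has i.i.d.\ coordinates distributed as a centered random variable $\xi$. Let $\bR$ be their sample correlation matrix. Suppose that $p/n\to\gamma\in(0,\infty)$ and that the empirical spectral distribution $F^{\bT}$ converges weakly to $H$. For Gaussian data one has
\begin{equation}\label{MP}\tag{MP}
F^{\bR}\to F^{\gamma,H}\quad\text{weakly},
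\end{equation}
where $F^{\gamma,H}$ is the generalized \MP\ law \cite{MP,Si}. Its Stieltjes transform solves
\begin{equation}\label{eq:s}
s(z)=\int\frac{dH(x)}{x(1-\gamma-\gamma z s(z))-z},\qquad z\in\C^+ .
\end{equation}
This paper asks for which $\xi$ and $\bT$ the statement \eqref{MP} is true.

\subsection{Related literature}
The case $\bT=\bI$ is well understood. Jiang \cite{Ji} proved \eqref{MP} under finite variance, and Bai and Zhou \cite{BZ} extended it to the domain of attraction of the normal law ($\DAN$). Necessary and sufficient conditions were given by D\"ornemann and Heiny \cite[Theorem 2.1]{DH} and by Dong and Yao \cite{DY}, following Yaskov's work on covariance matrices \cite{Ya}. For symmetric $\xi$ with tail index $\alpha<2$ the limit is the $\alpha$-heavy \MP\ law \cite{HY,DHY}. We claim nothing new for $\bT=\bI$.

For general $\bT$, El Karoui \cite{EK} proved \eqref{MP} with slightly more than four moments and Heiny \cite{He} with four. Both assume that $\|\bT\|$ is bounded, a restriction that Li \cite{Li} removed under four moments. Equicorrelated normal populations and factor models are treated in \cite{AH,Ak}. The closest result to ours is \cite[Theorem 3.1]{DH}, which allows an infinite fourth moment. It assumes that $\E|\xi|^{2+\delta}<\infty$, that $\lambda_{\min}(\bT)$ is bounded away from zero, and that the rows of $\bT^{1/2}$ have a bounded number of non-zero entries. We know of no earlier result on \eqref{MP} for general $\bT$ and infinite variance.

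\subsection*{Our contributions}
\begin{itemize}
\item We remove all restrictions on $\bT$ and find the necessary and sufficient condition on $\xi$ for each of three modes of convergence (Theorem~\ref{thm:univ}). In particular, finite variance is exactly what almost sure convergence requires.
\item For $\xi\in\DAN$ and arbitrary $\bT$ we identify the limit (Theorem~\ref{thm:dan}). It is the \MP\ law of a shrunken version of $\bT$. Thus the theorem of Bai and Zhou does not extend to dependent data, and we give an explicit condition \eqref{C} that decides when it does.
\item We show that dependence cannot restore \eqref{MP} outside $\DAN$, provided that $H\neq\delta_0$ has compact support or $\gamma$ is large (Theorem~\ref{thm:nondan}). This leads to the characterization in Corollary~\ref{cor:iff}.
\end{itemize}

\subsubsection*{Structure of this paper}
Section~\ref{sec:univ} states the result that is uniform in $\bT$, and Section~\ref{sec:given} those for a given population. The proofs occupy Sections~\ref{sec:pdan}--\ref{sec:puniv}. The appendix collects standard tools.

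\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\diag(\bA)$ for the diagonal part of $\bA$. Inequalities between symmetric matrices refer to the positive semidefinite order. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$. Convergence of random distributions is measured by the L\'evy distance. It is \emph{complete} if, for each $\vep>0$, the probabilities that this distance exceeds $\vep$ are summable. By the Borel--Cantelli lemmas, this is the same as almost sure convergence under every joint law of the samples for different $n$.

\subsection{The model}
Let $\xi$ be non-degenerate with $\E\xi=0$. No further moment is assumed. Let $p=p_n$ with $p/n\to\gamma\in(0,\infty)$, and let $\bZ=\bZ_n$ be a $p\times n$ matrix of i.i.d.\ copies of $\xi$, with columns $\bz_j$. Let $\bT=\bT_n$ be non-random and positive semidefinite with $\diag(\bT)=\bI$, and let $\bU=\bT^{1/2}$ be its positive semidefinite square root. The rows and the columns $\bu_l$ of $\bU$ are unit vectors. Put
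\[
\bX=\bU\bZ=(\bx_1,\dots,\bx_n),\qquad \bDe=\diag(\bX\bX^\top),\qquad \bY=\bDe^{-1/2}\bX,\qquad \bR=\bY\bY^\top .
\]
The diagonal entries of $\bDe$ are denoted by $\Delta_k$. Since $\P(X_{k1}=0)\le\sup_x\P(\xi=x)<1$, the probability that some $\Delta_k$ vanishes is exponentially small in $n$. We set $\bY=0$ on this event and ignore it. We call $(\bT_n)$ \emph{admissible} if $F^{\bT_n}$ has a weak limit $H$. As $\tr\bT=p$, the mean of $H$ is at most one.

The tail of $\xi$ enters through
\[
\psi(x)=\P(|\xi|>x),\qquad V(x)=\E[\xi^2\wedge x^2]=\int_0^x2y\psi(y)\,dy .
\]
Recall that $\xi\in\DAN$ if and only if $x^2\psi(x)/V(x)\to0$, and also if and only if $V$ is slowly varying \cite[Section XVII.5]{Fe}. For large $n$, let $b_n$ be the positive solution of $b_n^2=nV(b_n)$.

\section{Arbitrary dependence}\label{sec:univ}

The following theorem holds for each fixed choice of $\gamma$ and $(p_n)$.

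\begin{theorem}\label{thm:univ}
The convergence \eqref{MP} holds for every admissible sequence $(\bT_n)$
\begin{itemize}
\item[(i)] in probability if and only if $V(x^2)/V(x)\to1$ as $x\to\infty$;
\item[(ii)] almost surely, the $\bZ_n$ being the upper left corners of one infinite i.i.d.\ array, if and only if $\E\xi^2<\infty$;
\item[(iii)] completely if and only if $\E|\xi|^3<\infty$.
\end{itemize}
For every $\vep>0$ there is a single admissible sequence with $\sup_n\|\bT_n-\bI\|\le\vep$ for which each of the three conditions is already necessary.
\end{theorem}

\begin{remark}
The condition in (i) lies strictly between finite variance and $\xi\in\DAN$. If $\psi(x)\sim x^{-2}/\log x$, then $V(x)\sim2\log\log x$, so the condition holds although the variance is infinite. If $\psi(x)\sim x^{-2}$, then $V(x)\sim2\log x$, so it fails although $\xi\in\DAN$.
\end{remark}

\section{A given population}\label{sec:given}

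We now fix the sequence $(\bT_n)$. For $1\le k\le p$ define
\begin{equation}\label{eq:d}
V_k(x)=\sum_{l:\,U_{kl}\ne0}U_{kl}^2\,V\Big(\frac{x}{|U_{kl}|}\Big),\qquad d_k=\frac{V(b_p)}{V_k(b_p)}\in(0,1],\qquad \bD=\diag(d_1,\dots,d_p).
\end{equation}
These numbers depend only on $\bT$ and the law of $\xi$.

\begin{theorem}\label{thm:dan}
Let $\xi\in\DAN$.
\begin{itemize}
\item[(a)] If $F^{\bD^{1/2}\bT\bD^{1/2}}\to H'$ weakly, then $F^{\bR}\to F^{\gamma,H'}$ in probability. The same is true along any subsequence.
\item[(b)] If $(\bT_n)$ is admissible, then \eqref{MP} holds in probability if and only if
\begin{equation}\label{C}\tag{C}
\frac1p\sum_{k=1}^pU_{kk}(1-d_k)\to0 .
\end{equation}
\end{itemize}
\end{theorem}

The distributions in (a) have mean at most one and are therefore tight, so (a) describes all limit points of $F^{\bR}$. If $\|\bT\|$ or $\|\bT^{-1}\|$ is bounded, the $U_{kk}$ are bounded away from zero, and \eqref{C} reads $p^{-1}\tr\bD\to1$.

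\begin{example}
Let $\xi$ have Student's distribution with two degrees of freedom. Then $V(x)\sim\log x^2$ and $\log b_p^2\sim\log p$. Hence, uniformly in $k$,
\[
\frac1{d_k}=1+\frac{1}{\log p}\sum_lU_{kl}^2\log\frac1{U_{kl}^2}+o(1).
\]
The shrinkage is thus determined by the entropy of the rows of $\bU$. If all off-diagonal entries of $\bT$ equal $\rho\in(0,1)$, the entropy is $(\rho+o(1))\log p$. The limit of $F^{\bR}$ is then the standard \MP\ law dilated by $(1-\rho)/(1+\rho)$. For Gaussian data the factor is $1-\rho$ \cite{AH}.
\end{example}

\begin{theorem}\label{thm:nondan}
Let $\xi\notin\DAN$, and let $H\ne\delta_0$ be a distribution on $[0,\infty)$ with mean at most one. There is $\gamma_0=\gamma_0(\xi,H)<\infty$ such that, whenever $\gamma>\gamma_0$ and $F^{\bT_n}\to H$, the convergence \eqref{MP} does not hold in probability. If $H$ has compact support, one can take $\gamma_0=0$.
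\end{theorem}

Together, the two theorems give the following characterization.

\begin{corollary}\label{cor:iff}
Let $H\ne\delta_0$.
\begin{itemize}
\item[(a)] Suppose that $F^{\bT_n}\to H$ and that $H$ has compact support. Then \eqref{MP} holds in probability if and only if $\xi\in\DAN$ and \eqref{C} holds.
\item[(b)] Let one correlation matrix be given in each dimension $p$, and suppose that their spectral distributions converge to $H$, which may be unbounded. Then \eqref{MP} holds in probability for all $\gamma\in(0,\infty)$ and all $(p_n)$ with $p_n/n\to\gamma$ if and only if $\xi\in\DAN$ and \eqref{C} holds as $p\to\infty$.
\end{itemize}
\end{corollary}

Part (a) does not require $\|\bT_n\|$ to be bounded, so it covers spiked and factor models. For sparse $\bU$ condition \eqref{C} is automatic, and we obtain the sharp form of \cite[Theorem 3.1]{DH}.

\begin{corollary}\label{cor:sparse}
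Let $(\bT_n)$ be admissible.
\begin{itemize}
\item[(a)] If $\xi\in\DAN$ and $\sup_n\max_k\sum_l|U_{kl}|^{2-\vep}<\infty$ for some $\vep\in(0,2)$, then \eqref{MP} holds in probability.
\item[(b)] If the rows of $\bU$ have a bounded number of non-zero entries, then \eqref{MP} holds completely when $\xi\in\DAN$, and it fails even in probability otherwise.
\end{itemize}
\end{corollary}

\subsection{Strategy of the proofs}
Singular value inequalities reduce Theorem~\ref{thm:dan} to a weak law of large numbers for $\Delta_k$, which is needed for most $k$ only. The bulk of the spectrum is produced by the entries of $\bZ$ of size at most $b_n$. A spread-out row of $\bU$, however, averages up to $np$ entries and so feels much larger ones. These inflate $\Delta_k$ by the factor $1/d_k$. A single huge entry can even inflate all $\Delta_k$ at once. This produces the thresholds in Theorem~\ref{thm:univ}(ii) and (iii), by the same mechanism as in the classical converses to the strong law \cite{CR,Er}.

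For Theorem~\ref{thm:nondan} we use resolvent quadratic forms in the columns of $\bX$, in the spirit of \cite{Ya,DH}. We show that the sum of $K$ such forms hardly changes when the big entries of the $K$ columns are gathered in two of them. Outside $\DAN$, these two columns then carry a fixed share of the sum. This contradicts the upper edge of $F^{\gamma,H}$ if $H$ is bounded, and the lower edge of its non-zero part if $\gamma$ is large. For $\bT=\bI$, the effect of several large entries in one column on the extreme eigenvalues is studied in \cite{LLLXZ}.

\subsection{Outlook}
We do not know whether $\gamma_0=0$ in Theorem~\ref{thm:nondan} when $H$ has unbounded support. For $H\neq\delta_0$, this is the only case that Theorems~\ref{thm:dan} and \ref{thm:nondan} leave open. It would also be interesting to extend the $\alpha$-heavy law of \cite{HY} to dependent data.

\section{Proofs in the domain of attraction of the normal law}\label{sec:pdan}

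In this section $\xi\in\DAN$. The terms \emph{negligible} and \emph{tight} for sequences of matrices are defined in Appendix~\ref{app}.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:sv}
There is a non-increasing function $\kappa(x)\to0$ such that, for all large $x$ and all $s\ge1$,
\begin{gather}
V(sx)\le s^{2\kappa(x)}V(x),\qquad V_k(sx)\le s^{2\kappa(x)}V_k(x),\label{eq:potter}\\
x\,\E\big[|\xi|\1\{|\xi|>x\}\big]+x^{-2}\,\E\big[\xi^4\1\{|\xi|\le x\}\big]\le\kappa(x)V(x).\label{eq:trunc}
\end{gather}
Moreover, $1\le b_{n'}/b_n\le n'/n$ for $n'\ge n$ and $n$ large.
\end{lemma}

\begin{proof}
Let $\theta(x)=\sup_{y\ge x}y^2\psi(y)/V(y)$, which tends to zero. Integrating $(\log V)'(y)\le2\theta(x)/y$ over $[x,sx]$ gives \eqref{eq:potter} for $V$, with $\theta$ in place of $\kappa$. It follows for $V_k$ because $x/|U_{kl}|\ge x$. If $\theta(x)\le1/4$, then
\[
x\,\E\big[|\xi|\1\{|\xi|>x\}\big]=x^2\psi(x)+x\int_x^\infty\psi(y)\,dy\le\theta(x)V(x)\Big(1+\int_1^\infty s^{-3/2}ds\Big)=3\theta(x)V(x).
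\]
Splitting the next integral at $\sqrt x$, we also get
\[
\E\big[\xi^4\1\{|\xi|\le x\}\big]\le\int_0^x4y^3\psi(y)\,dy\le2xV(x)+2\theta(\sqrt x)x^2V(x).
\]
So $\kappa(x)=5\theta(\sqrt x)+2/x$ will do. Finally, $s=b_{n'}/b_n\ge1$ because $V(x)/x^2$ is non-increasing, and $s^2=(n'/n)V(sb_n)/V(b_n)\le(n'/n)s$.
\end{proof}

As $V_k\ge V$, there is $c_k\ge b_n$ with $c_k^2=nV_k(c_k)$. For $\bU=\bI$ we have $c_k=b_n$.

\begin{lemma}\label{lem:rows}
For every $\vep>0$ we have $\max_k\P(|\Delta_k/c_k^2-1|>\vep)\to0$. Moreover, $\max_k|b_n^2/c_k^2-d_k|\to0$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(b_n)$ and fix $k$. Put $\eta_l=U_{kl}Z_{l1}/c_k$ and $\eta_l'=\eta_l\1\{|\eta_l|\le1\}$. By the choice of $c_k$, we have $n\sum_l\E[\eta_l^2\wedge1]=1$. Apply \eqref{eq:trunc} with $x=c_k/|U_{kl}|\ge b_n$ and use $\E\eta_l=0$. This gives
\begin{equation}\label{eq:eta}
n\sum_l\P(|\eta_l|>1)\le\kappa,\qquad n\sum_l|\E\eta_l'|\le\kappa,\qquad n\sum_l\E\eta_l'^4\le\kappa,
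\end{equation}
and hence $1-\kappa\le n\sum_l\E\eta_l'^2\le1$. So $\zeta=\sum_l\eta'_l$ satisfies $n\E\zeta^2=1+O(\kappa)$ and $n\E\zeta^4=O(\kappa+1/n)$, with absolute constants. Outside an event of probability at most $\kappa$, the ratio $\Delta_k/c_k^2$ equals a sum of $n$ independent copies of $\zeta^2$. Chebyshev's inequality proves the first claim.

Let $r=b_n^2/c_k^2=V(b_n)/V_k(c_k)\le1$. By \eqref{eq:potter}, $V_k(b_n)\le V_k(c_k)\le r^{-\kappa}V_k(b_n)$, that is,
\[
r\le V(b_n)/V_k(b_n)\le r^{1-\kappa}.
\]
We have $\sup_{0\le r\le1}(r^{1-\kappa}-r)\to0$. Since $b_p/b_n$ stays in a compact subset of $(0,\infty)$, \eqref{eq:potter} allows us to replace $b_n$ by $b_p$ in the middle term, uniformly in $k$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $\bA=\bA_n$ be non-random $p\times p$ matrices with $F^{\bA\bA^\top}\to H$. Then $F^{\bA\bZ\bZ^\top\bA^\top/b_n^2}\to F^{\gamma,H}$ completely.
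\end{lemma}

\begin{proof}
Let $\bXi$ have the entries $Z_{lj}\1\{|Z_{lj}|\le b_n\}$, centered and scaled to variance one. By \eqref{eq:eta} with $\bU=\bI$, we have $\E\Xi_{11}^4=o(n)$, and there are numbers $\sigma_n\to1$ such that $\bZ/b_n-\sigma_n\bXi/\sqrt n$ has rank at most $1+\#\{(l,j):|Z_{lj}|>b_n\}=o_\P(p)$. Lemmas~\ref{lem:pert} and \ref{lem:mp} give convergence in probability. For smooth $f$ with compact support, changing one column of $\bZ$ changes the integral of $f$ with respect to the spectral distribution by $O(1/p)$, by interlacing. McDiarmid's inequality now gives complete convergence.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:dan} and Corollary~\ref{cor:sparse}}

\begin{proof}[Proof of Theorem~\ref{thm:dan}]
(a) We have
\[
\bY-\bD^{1/2}\bU\bZ/b_n=\big(b_n\bDe^{-1/2}-\bD^{1/2}\big)\,\bU\,(\bZ/b_n).
\]
The first factor is negligible in probability by Lemma~\ref{lem:rows}. The second is tight since $\|\bU\|_F^2=p$, and the third by Lemma~\ref{lem:cov}. So the product is negligible in probability. Now apply Lemma~\ref{lem:pert}, and Lemma~\ref{lem:cov} with $\bA=\bD^{1/2}\bU$.

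(b) Put $\omega_k=(\bT(\bI+\bT)^{-1})_{kk}$. Then $\omega_k\le U_{kk}$, because $x/(1+x)\le\sqrt x$. The Cauchy--Schwarz inequality, applied to $\bU=[\bU(\bI+\bT)^{-1/2}](\bI+\bT)^{1/2}$, gives $U_{kk}^2\le2\omega_k$. Hence \eqref{C} is equivalent to
\begin{equation}\label{eq:C2}
p^{-1}\sum_k\omega_k(1-d_k)\to0 .
\end{equation}

If \eqref{eq:C2} holds, then $\|(\bI-\bD^{1/2})\bU(\bI+\bT)^{-1/2}\|_F^2=\sum_k\omega_k(1-\sqrt{d_k})^2=o(p)$. Since $(\bI+\bT)^{1/2}$ is tight, $\bU-\bD^{1/2}\bU$ is negligible. Thus (a) applies with $H'=H$.

Conversely, assume \eqref{MP}. By (a) and Lemma~\ref{lem:prop}(a), every limit point of $F^{\bD^{1/2}\bT\bD^{1/2}}$ equals $H$. The spectral distributions of $\bT$ and of $\bU\bD\bU$ therefore have the same limit. Their means are at most one, so they integrate $\log(1+x)$ uniformly. By the concavity of $\log\det$,
\[
\sum_k\omega_k(1-d_k)=\tr\big[(\bI+\bT)^{-1}(\bT-\bU\bD\bU)\big]\le\log\det(\bI+\bT)-\log\det(\bI+\bU\bD\bU)=o(p).\qedhere
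\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
(a) Let $\kappa=\kappa(b_p)$. By \eqref{eq:potter} and Jensen's inequality, uniformly in $k$,
\[
1/d_k\le\sum_lU_{kl}^2|U_{kl}|^{-2\kappa}\le\Big(\sum_l|U_{kl}|^{2-\vep}\Big)^{2\kappa/\vep}\le1+o(1).
\]
So \eqref{C} holds.

(b) Let $m$ bound the number of non-zero entries per row. If $\xi\in\DAN$, then (a) applies. Changing one row of $\bZ$ changes at most $m$ rows of $\bY$, so McDiarmid's inequality gives complete convergence as in Lemma~\ref{lem:cov}. Since $\|\bU\|\le\sqrt m$, the law $H$ has compact support and mean one. The case $\xi\notin\DAN$ therefore follows from Theorem~\ref{thm:nondan}, which is proved next.
\end{proof}

\section{Proof of Theorem~\ref{thm:nondan}}\label{sec:pnondan}

In this section $\xi\notin\DAN$, and in particular $V(x)\to\infty$. We use the following consequence of the Paley--Zygmund inequality and the bound $\E\|\sum_l\vep_lv_l\|^4\le3(\sum_l\|v_l\|^2)^2$. For independent uniform signs $\vep_l$ and fixed vectors $v_l$,
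\begin{equation}\label{eq:PZ}
\P\Big(\Big\|\sum_l\vep_lv_l\Big\|^2\ge\frac12\sum_l\|v_l\|^2\Big)\ge\frac1{12}.
\end{equation}

\subsection{Choice of the scale}

\begin{lemma}\label{lem:scale}
There are $C_0\ge1$ and $a_i\to\infty$ such that $V(a_i)\le C_0a_i^2\psi(a_i)$ and $\psi(4a_i)\le\psi(a_i)/2$.
\end{lemma}

\begin{proof}
There are $C$ and $x_i\to\infty$ with $V(x_i)\le Cx_i^2\psi(x_i)$. The number $s_i=\sup_{y\ge x_i}y\psi(y)$ is positive, and it is finite since $\E|\xi|<\infty$. Choose $a_i\ge x_i$ with $a_i\psi(a_i)\ge s_i/2$. Then $\psi(4a_i)\le s_i/(4a_i)\le\psi(a_i)/2$ and
\[
V(a_i)\le Cx_is_i+2a_is_i\le2(C+2)a_i^2\psi(a_i).\qedhere
\]
\end{proof}

Fix $\lambda\ge1$ and an even integer $K\ge4$, both to be chosen later. From now on $a=a_i$ and $n=\lceil\lambda/\psi(a_i)\rceil$, and all limits are taken as $i\to\infty$. For large $i$,
\begin{equation}\label{eq:scale}
\E\big[\xi^2\,\big|\,|\xi|\le a\big]\le2C_0\lambda a^2/n,\qquad\text{and}\qquad n\psi(a)\to\lambda,\quad a^2/n\to\infty .
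\end{equation}

\begin{lemma}\label{lem:low}
There is an absolute constant $C_1$ such that $\max_k\E[a^2/(a^2+\Delta_k)]\le C_1/\lambda$ for large $i$.
\end{lemma}

\begin{proof}
Let $\xi_l^s$ be i.i.d.\ copies of $\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. We use in turn symmetrization, \eqref{eq:PZ} conditionally on the $|\xi_l^s|$, and the concavity of $x\mapsto x\wedge a^2$:
\[
4\E[X_{k1}^2\wedge a^2]\ge\E\Big[\Big(\sum_lU_{kl}\xi_l^s\Big)^2\wedge a^2\Big]\ge\frac1{24}\E\Big[\Big(\sum_lU_{kl}^2(\xi_l^s)^2\Big)\wedge a^2\Big]\ge\frac1{24}\E[(\xi_1^s)^2\wedge a^2].
\]
The last expectation is at least $(a^2/4)\P(|\xi|>a,|\xi'|\le a/2)\ge a^2\psi(a)/8$ for large $i$. Hence $S=\sum_j(X_{kj}^2\wedge a^2)/a^2\le\Delta_k/a^2$ has mean $\E S\ge\lambda/768$, and its variance is at most $\E S$. By Chebyshev's inequality, $\E[1/(1+S)]\le6/\E S$.
\end{proof}

\subsection{Quadratic forms}
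Let $t=\max(1,\gamma)$ and $f(x)=x/(t+x)$. Define
\begin{gather*}
\bA=t\bDe+\sum_{j>K}\bx_j\bx_j^\top,\qquad \bG=\big(\bx_j^\top\bA^{-1}\bx_{j'}\big)_{j,j'\le K},\qquad q_j=G_{jj},\\
\bPi=\bX^\top(t\bDe+\bX\bX^\top)^{-1}\bX=f(\bY^\top\bY).
\end{gather*}
A hat indicates that $\bDe$ is replaced by $\bDe+a^2\bI$. Thus $\hat q_j\le q_j$, and $\hat\bPi=f(\hat\bY^\top\hat\bY)$ with $\hat\bY=(\bDe+a^2\bI)^{-1/2}\bX$.

\begin{lemma}\label{lem:add}
The following statements hold both with and without hats.
\begin{itemize}
\item[(a)] $\bG$ is bounded in probability and its off-diagonal entries are $\op$. For $j\le K$ we have $\Pi_{jj}\le q_j$ and $\Pi_{jj}=q_j/(1+q_j)+\op$.
\item[(b)] $\sum_{j\le K}q_j=Q+\op$, where $Q$ is a function of $\bz_1+\dots+\bz_K$ and $(\bz_j)_{j>K}$ only.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The columns of $\bY$ are exchangeable and its rows are unit vectors. Therefore $\E q_j\le t^{-1}\sum_k\E Y_{kj}^2\le p/(nt)$. Since $0\le\bPi\le\bI$, exchangeability also gives $\E\Pi_{12}^2\le1/(n-1)$. By the Woodbury identity, the upper left $K\times K$ block of $\bPi$ is $\bI-(\bI+\bG)^{-1}\le\bG$. So $(\bI+\bG)^{-1}$ is diagonal up to $\op$, and its inverse is bounded in probability. This proves (a).

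(b) Let $\bx=\bx_1+\dots+\bx_K$ and $\bDe'=\diag(\bx\bx^\top+\sum_{j>K}\bx_j\bx_j^\top)$. Then
\[
|\Delta_k'/\Delta_k-1|\le\sum_{j\ne j'\le K}|Y_{kj}Y_{kj'}|,\qquad\text{and}\qquad \E\sum_kY_{k1}^2Y_{k2}^2\le\frac p{n(n-1)} .
\]
Hence $\max_k|\Delta'_k/\Delta_k-1|=\op$. By (a), $\sum_{j\le K}q_j=\bx^\top\bA^{-1}\bx+\op$, and replacing $\bDe$ by $\bDe'$ in $\bA$ changes this form by a factor $1+\op$. The resulting form is $Q$.

The same arguments apply with hats.
\end{proof}

\subsection{Gathering the big entries}
Write the law of $\xi$ as $(1-\pi_1-\pi_2)\nu_0+\pi_1\nu_1+\pi_2\nu_2$, where $\nu_0,\nu_1,\nu_2$ are its conditional laws on $\{|\xi|\le a\}$, $\{a<|\xi|\le4a\}$ and $\{|\xi|>4a\}$. Then $\pi_1\ge\psi(a)/2$ and $\pi_1+\pi_2=O(1/n)$. Let $\bZ^*$ be a matrix with independent entries, whose law in column $j$ is
\[
(1-K\pi_j)\nu_0+K\pi_j\nu_j\ \text{ for }j=1,2,\qquad \nu_0\ \text{ for }3\le j\le K,
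\]
and the law of $\xi$ for $j>K$. A star marks quantities computed from $\bZ^*$.

\begin{lemma}\label{lem:tilt}
\begin{itemize}
\item[(a)] For all measurable sets $E$ we have $\P(\bZ^*\in E)\lesssim\P(\bZ\in E)^{1/2}$. In particular, Lemma~\ref{lem:add} holds for $\bZ^*$.
\item[(b)] $\bZ$ and $\bZ^*$ can be coupled so that $\sum_{j\le K}q_j^*=\sum_{j\le K}q_j+\op$ and $\sum_{j\le K}\hat q_j^*=\sum_{j\le K}\hat q_j+\op$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The density of each of the $Kp$ modified entries with respect to the law of $\xi$ is $1+O(1/n)$ on $[-a,a]$ and at most $K$ elsewhere. So its second moment is $1+O(1/n)$, and the joint density is bounded in $L^2$. Apply the Cauchy--Schwarz inequality.

(b) The laws of $\sum_{j\le K}Z_{lj}$ and $\sum_{j\le K}Z^*_{lj}$ are both within $O(n^{-2})$ in total variation of the convolution of $(1-K\pi_1-K\pi_2)\nu_0+K\pi_1\nu_1+K\pi_2\nu_2$ with $K-1$ copies of $\nu_0$. We can therefore couple the matrices so that they share the columns $j>K$ and $\sum_{j\le K}\bz_j=\sum_{j\le K}\bz_j^*$ with probability $1-O(1/n)$. Now use Lemma~\ref{lem:add}(b) for both.
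\end{proof}

The next result says that the two columns holding the big entries carry a fixed share of the sum. It is essential that the constants do not depend on $\gamma$.

\begin{proposition}\label{prop:key}
For every $\beta\in(0,1)$ there are $\delta>0$ and $K_0$, depending only on $\beta$ and $C_0$, such that for even $K\ge K_0$,
\[
\liminf\P\Big(\sum_{j\le K}\hat q_j^*\ge\beta K\Big)\ge\beta\qquad\text{implies}\qquad\liminf\P\big(\hat q_1^*+\hat q_2^*\ge\delta K\big)>\delta .
\]
\end{proposition}

\begin{proof}
We work with $\bZ^*$ only and drop the stars. Let $J=\{1,3,4,\dots,K\}$ and
\[
\bN=ta^2\bI+t\diag\Big(\sum_{j\notin J}\bx_j\bx_j^\top\Big)+\sum_{j>K}\bx_j\bx_j^\top,\qquad\bGa=a^2\bU\bN^{-1}\bU,\qquad\tau=\frac\lambda n\tr\bGa .
\]
The matrix $\bGa$ is independent of $(\bz_j)_{j\in J}$, and $0\le\Gamma_{ll}\le1/t\le1$.

\emph{Step 1: with probability tending to one, $\bN\le\hat\bA\le291\,\bN$.}
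Since $\hat\bA-\bN=t\diag(\sum_{j\in J}\bx_j\bx_j^\top)$, it suffices to show that $\max_k\sum_{j\in J}X_{kj}^2\le290a^2$. Let $j\in J$. The entries of $\bz_j$ are bounded by $4a$ and have second moment $O(a^2/n)$. Their mean is $O(1)$ because $\E|\xi|<\infty$. So $X_{kj}$ has variance $v=O(a^2/n)$ and mean $O(\sqrt p)=o(a)$, uniformly in $k$. By Chebyshev's inequality, $\P(|X_{kj}|>a/\sqrt K)=O(1/n)$. As the columns are independent, with probability $1-O(1/n)$ no row has two such entries. The centered summands of $X_{kj}$ are bounded by $8a$, so Bennett's inequality gives
\[
\P(|X_{kj}-\E X_{kj}|>16a)\le2\Big(\frac{ev}{128a^2}\Big)^2=O(n^{-2}).
\]
A union bound gives the claim, since $17^2+1=290$.

\emph{Step 2: an upper bound for the columns $3,\dots,K$.}
The vector $\bw=\sum_{j=3}^K(-1)^j\bz_j$ has i.i.d.\ centered entries. By Lemma~\ref{lem:add}(a) and $\hat\bA\ge\bN$,
\[
\sum_{j=3}^K\hat q_j=(\bU\bw)^\top\hat\bA^{-1}\bU\bw+\op\le a^{-2}\bw^\top\bGa\bw+\op .
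\]
By \eqref{eq:scale}, $\E[a^{-2}\bw^\top\bGa\bw\mid\bGa]\le2C_0K\tau$. Put $\eta=\beta^2/(32C_0)$. Markov's inequality at the level $\beta K/4$ gives
\[
\P\Big(\sum_{j=3}^K\hat q_j\ge\beta K/2,\ \tau<\eta\Big)\le\beta/4+o(1).
\]
With the hypothesis, this yields
\begin{equation}\label{eq:alt}
\P(\hat q_1+\hat q_2\ge\beta K/2)+\P(\tau\ge\eta)\ge3\beta/4-o(1).
\end{equation}

\emph{Step 3: a lower bound for the first column.}
Let $K\ge K_0:=24/\eta$, and condition on a value of $\bGa$ with $\tau\ge\eta$. Let $\bz_1'$ be an independent copy of $\bz_1$, and put $\chi_l=\1\{|Z_{l1}|>a,\ |Z'_{l1}|\le a/2\}$. The $\chi_l$ are i.i.d.\ with mean at least $K\lambda/(3n)$ for large $i$. So $S=\sum_l\Gamma_{ll}\chi_l$ has mean at least $K\eta/3\ge8$, and its variance is at most its mean. Hence $S\ge K\eta/6$ with probability at least $1/2$.

We have $\sum_l\Gamma_{ll}(Z_{l1}-Z'_{l1})^2\ge a^2S/4$. By \eqref{eq:PZ}, applied conditionally on the $|Z_{l1}-Z'_{l1}|$, it follows that
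\[
\|\bGa^{1/2}(\bz_1-\bz_1')\|^2\ge a^2K\eta/48
\]
with probability at least $1/24$. By the triangle inequality, $\bz_1^\top\bGa\bz_1\ge a^2K\eta/192$ with probability at least $1/48$.

Put $\delta=\eta/(192\cdot291)$ and remove the conditioning. Step 1 gives
\[
\P(\hat q_1\ge\delta K)\ge\P(\tau\ge\eta)/48-o(1).
\]
Since $\delta\le\beta/2$, we conclude from \eqref{eq:alt} that $49\,\P(\hat q_1+\hat q_2\ge\delta K)\ge3\beta/4-o(1)$. Finally, $3\beta/196>\delta$.
\end{proof}

\subsection{Conclusion}
Suppose that \eqref{MP} holds in probability. Then $F^{\bY^\top\bY}\to\underline F:=\gamma F^{\gamma,H}+(1-\gamma)\delta_0$ in probability. Put $h=\int f\,d\underline F$, which is positive by Lemma~\ref{lem:prop}(a). We draw two consequences.

First, $f$ is increasing and $1/t$-Lipschitz, and $\hat\bY^\top\hat\bY\le\bY^\top\bY$. Therefore
\[
\tr\bPi-\tr\hat\bPi\le\frac1t\big(\|\bY\|_F^2-\|\hat\bY\|_F^2\big)=\frac1t\sum_k\frac{a^2}{a^2+\Delta_k}.
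\]
Choose $\lambda=\max(1,4C_1/h)$. By Lemma~\ref{lem:low} and exchangeability, the $[0,1]$-valued variable $K^{-1}\sum_{j\le K}\hat\Pi_{jj}$ has mean at least $2h/3$ for large $i$. So it is at least $h/3$ with probability at least $h/3$. By Lemmas~\ref{lem:add}(a) and \ref{lem:tilt}(b), the hypothesis of Proposition~\ref{prop:key} holds for every $\beta\le h/4$. With the corresponding $\delta$ and $K_0$, we get for even $K\ge K_0$
\begin{equation}\label{eq:big}
\liminf\P(q_1^*+q_2^*\ge\delta K)>\delta .
\end{equation}

Second, let $\underline F$ be supported in $[e_-,e_+]$, where $e_+=\infty$ is allowed. The entry $\Pi_{jj}$ is the integral of $f$ with respect to the spectral measure of $\bY^\top\bY$ at the $j$th basis vector. By exchangeability, the expectation of this measure is $\E F^{\bY^\top\bY}$, so its mass outside any neighborhood of $[e_-,e_+]$ is $\op$. By Lemmas~\ref{lem:add}(a) and \ref{lem:tilt}(a),
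\begin{equation}\label{eq:edges}
q_j,\ q_j^*\in\big[e_-/t-\op,\ e_+/t+\op\big],\qquad j\le K.
\end{equation}

\emph{Compactly supported $H$.} Here $e_+<\infty$ by Lemma~\ref{lem:prop}(b). Take $\beta=h/4$ and $K\ge K_0$ with $\delta K>2e_+/t$. Then \eqref{eq:big} contradicts \eqref{eq:edges}.

\emph{General $H$.} Let $m\in(0,1]$ be the mean of $H$, let $m_\gamma\to m$ be as in Lemma~\ref{lem:prop}(c), and put $g(x)=x/(1+x)$. Take $\delta$ and $K_0$ for $\beta=m/12$, and fix an even $K\ge K_0$ with $\delta K>4$. Choose $\gamma_0\ge1$ such that, for $\gamma>\gamma_0$,
\[
m_\gamma\ge\max\Big(\frac m2,\,m-\frac1K\Big)\qquad\text{and}\qquad\frac{g(m)-g(m_\gamma)}{g(m+1/K)-g(m)}\le\frac\delta K .
\]
This choice depends only on $C_0$ and $H$. Let $\gamma>\gamma_0$, so that $t=\gamma$. By Lemma~\ref{lem:prop}(c) we may take $e_-=\gamma m_\gamma$, and Jensen's inequality gives $g(m_\gamma)\le h\le g(m)$. In particular $h\ge m/3$, so \eqref{eq:big} holds.

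On the other hand, $\E g(q_j)\to h\le g(m)$ and $g(q_j)\ge g(m_\gamma)-\op$. Markov's inequality gives $\limsup\P(q_j>m+1/K)\le\delta/K$. By Lemma~\ref{lem:tilt}(b) and \eqref{eq:edges}, outside an event of probability $\delta+o(1)$ we have
\[
q_1^*+q_2^*=\sum_{j\le K}q_j-\sum_{j=3}^Kq_j^*+\op\le K\Big(m+\frac1K\Big)-(K-2)\Big(m-\frac1K\Big)+\op\le4+\op .
\]
This contradicts \eqref{eq:big} and completes the proof of Theorem~\ref{thm:nondan}. \qed

\section{Proof of Theorem~\ref{thm:univ}}\label{sec:puniv}

\subsection{Sufficiency}

(i) The condition implies that $V$ is slowly varying, so $\xi\in\DAN$. Let $b=b_p$. For large $p$ we have $pb\le b^4$ and $\kappa(b)\le1/4$. Split the sum defining $V_k$ according to whether $|U_{kl}|\ge1/p$, and use \eqref{eq:potter} for the remaining terms. This gives
\[
V_k(b)\le V(pb)+V(b)\sum_{l:\,|U_{kl}|<1/p}|U_{kl}|^{3/2}\le V(b^4)+p^{-1/2}V(b)=(1+o(1))V(b).
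\]
So \eqref{C} holds, and Theorem~\ref{thm:dan}(b) applies.

(ii) and (iii). We may assume $\E\xi^2=1$, so that $b_n^2\sim n$. We work with the infinite array in case (ii) and with an arbitrary joint law in case (iii). We show that almost surely
\begin{equation}\label{eq:two}
\liminf\min_k\Delta_k/n\ge1\qquad\text{and}\qquad\limsup\|\bU\bZ\|_F^2/(np)\le1 .
\end{equation}
As $\sum_k\Delta_k=\|\bU\bZ\|_F^2$, these relations imply $p^{-1}\sum_k|\Delta_k/n-1|\to0$. Then $\sqrt n\bDe^{-1/2}-\bI$ is negligible, and \eqref{MP} follows from Lemmas~\ref{lem:cov} and \ref{lem:pert}.

For the first relation, write $\xi$ as the sum of a bounded centered variable and a centered variable of small variance. This splits $X_{k1}$ into a part with bounded fourth moment and a part of small variance, uniformly in $k$ and $n$. Hence for each $\vep>0$ there is $L$ with $\E[X_{k1}^2\wedge L]\ge1-\vep$ for all $k$ and $n$. By Hoeffding's inequality, $\P(\min_k\Delta_k/n<1-2\vep)\le p\exp(-2n\vep^2/L^2)$, which is summable.

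For the second relation, write $\bZ=\bZ'+\bZ''+\mu_n\mathbf 1\mathbf 1^\top$, where $\mathbf 1$ denotes a vector of ones and
\[
Z''_{lj}=Z_{lj}\1\{|Z_{lj}|>n^{0.9}\},\qquad\mu_n=\E\big[\xi\1\{|\xi|\le n^{0.9}\}\big].
\]
Since $|\mu_n|\le n^{-0.9}$, we have $\|\mu_n\bU\mathbf 1\mathbf 1^\top\|_F^2\le\mu_n^2np^2=o(np)$.

The entries of $\bZ'$ are centered, bounded by $2n^{0.9}$, and have variance at most one. The variables $v_j=\|\sum_lZ'_{lj}\bu_l\|^2/p$ are i.i.d.\ with mean at most one. As the $\bu_l$ are unit vectors, Rosenthal's inequality in Hilbert space (see \cite{Pi}) gives, for $r\ge2$,
\[
\E v_1^r\lesssim p^{-r}\big(p^r+p\,\E|Z'_{11}|^{2r}\big)\lesssim n^{0.8(r-1)}.
\]
The scalar Rosenthal inequality then yields
\[
\E\Big|\frac1n\sum_j(v_j-\E v_j)\Big|^{12}\lesssim n^{-12}\big((n\E v_1^2)^6+n\E v_1^{12}\big)\lesssim n^{-1.2}.
\]
So $\limsup\|\bU\bZ'\|_F^2/(np)\le1$ almost surely.

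The probability that some column of $\bZ''$ has three non-zero entries is at most $n(pn^{-1.8})^3\lesssim n^{-1.4}$. Hence $\|\bU\bZ''\|_F^2\le2\|\bZ''\|_F^2$ for all large $n$, almost surely. It remains to show that $\|\bZ''\|_F^2=o(n^2)$.

In case (ii), choose an integer $C$ with $p\le Cn$. For each $L$, the strong law of large numbers along the squares $\{1,\dots,Cn\}^2$ gives $\limsup n^{-2}\|\bZ''\|_F^2\le C^2\E[\xi^2\1\{|\xi|>L\}]$. Let $L\to\infty$.

In case (iii), the probability that $\bZ''$ has two non-zero entries is $O((n^2n^{-2.7})^2)=O(n^{-1.4})$. Moreover, $\sum_nnp\,\psi(\vep n)<\infty$ for every $\vep>0$. So eventually $\bZ''$ has at most one non-zero entry, and that entry is $o(n)$. This proves \eqref{eq:two}.

\subsection{Necessity}
By Wigner's theorem and \cite{FK}, for all large $p$ there is a non-random symmetric matrix $\bW$ with zero diagonal and off-diagonal entries $\pm(p-1)^{-1/2}$, such that $\|\bW\|\le3$ and $F^{\bW}$ converges to the semicircle law. Fix $\rho\in(0,1/4]$ and put
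\[
\bU=\sqrt{1-\rho^2}\,\bI+\rho\bW,\qquad\bT=\bU^2 .
\]
For the remaining small $p$, take $\bT=\bI$. The matrix $\bU$ is positive definite, $\|\bU\|\le2$, $\diag(\bT)=\bI$ and $\|\bT-\bI\|\le9\rho$. The sequence is admissible, and $H\neq\delta_0$ has compact support. Assume that \eqref{MP} holds in probability for this sequence. By Corollary~\ref{cor:iff}(a), $\xi\in\DAN$ and \eqref{C} holds.

(i) All $d_k$ are equal, so \eqref{C} means $d_1\to1$. Since
\[
1/d_1\ge1-\rho^2+\rho^2V(\sqrt p\,b_p)/V(b_p),
\]
we get $V(\sqrt p\,b_p)\sim V(b_p)$ along $p=p_n$. For large $p$ we have $p=b_p^2/V(b_p)\ge b_p$, and hence $V(b_p^{3/2})\sim V(b_p)$. By Lemma~\ref{lem:sv}, every large $x$ lies in $[b_p,2b_p]$ for some $p=p_n$. Slow variation then gives $V(x^{3/2})\sim V(x)$. Applying this twice and using the monotonicity of $V$, we obtain $V(x^2)\sim V(x)$.

(ii) and (iii). Choose $x>0$ with $F^{\gamma,H}((x,\infty))>0$. Then choose $L>1$ so large that $F^{\gamma,H}([L^2x,\infty))<F^{\gamma,H}((x,\infty))$. Put $y_n=(L+1)\sqrt p\,b_n/\rho$. Let $E_n$ be the event that, for some $j\in(n/2,n]$ and some $l\le p$,
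\[
|Z_{lj}|>y_n\qquad\text{and}\qquad\sum_{l'\ne l}Z_{l'j}^2\le\sqrt p\,b_n^2 .
\]
On $E_n$ we have $\|\bx_j-Z_{lj}\bu_l\|^2\le4\sqrt p\,b_n^2$. Every coordinate of $Z_{lj}\bu_l$ has modulus at least $(L+1)b_n$. Hence $\Delta_k\ge X_{kj}^2\ge L^2b_n^2$ for all but $4\sqrt p$ indices $k$. By \eqref{eq:fan},
\[
F^{\bR}((x,\infty))\le F^{\bX\bX^\top/b_n^2}((L^2x,\infty))+4/\sqrt p\qquad\text{on }E_n .
\]
In view of Lemma~\ref{lem:cov} and the choice of $L$, the convergence \eqref{MP} fails almost surely on the event that infinitely many $E_n$ occur.

For fixed $j$ and $l$, the two conditions defining $E_n$ are independent. The second has probability tending to one, by Lemma~\ref{lem:rows} with $\bU=\bI$. Within one column, the events for different $l$ are disjoint. Therefore, for large $n$,
\begin{equation}\label{eq:En}
\P(E_n)\ge1-\exp\big(-np\,\psi(y_n)/4\big)\gtrsim\min\big(1,n^2\psi(y_n)\big).
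\end{equation}

Suppose that $\E\xi^2=\infty$, and consider the infinite array. For large $n$ we have $y_n\le y_{2n}\lesssim y_n$ and $y_n^2\lesssim n^2V(b_n)$. So
\[
\log V(y_{2n})-\log V(y_n)\le\frac{y_{2n}^2\psi(y_n)}{V(y_n)}\lesssim n^2\psi(y_n).
\]
Summing over $n=2^r$ and using $V(x)\to\infty$, we see from \eqref{eq:En} that $\sum_r\P(E_{2^r})=\infty$. The events $E_{2^r}$ depend on disjoint sets of columns, so infinitely many of them occur almost surely. This proves necessity in (ii).

Finally, complete convergence implies $\E\xi^2<\infty$ by (ii), and then $y_n\le Cn$ for some $C$. If $\E|\xi|^3=\infty$, then $\sum_nn^2\psi(Cn)=\infty$, and \eqref{eq:En} gives $\sum_n\P(E_n)=\infty$. For independent $\bZ_n$, infinitely many $E_n$ occur almost surely. This proves necessity in (iii). \qed

\appendix
\section{Useful results}\label{app}

For a matrix $\bA$ with $p$ rows, let $\cN(\bA,x)$ be the number of its singular values exceeding $x$, divided by $p$. Ky Fan's inequalities (see \cite[Appendix A]{BS}) state that, for $x,y\ge0$,
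\begin{equation}\label{eq:fan}
\cN(\bA+\bB,x+y)\le\cN(\bA,x)+\cN(\bB,y),\qquad\cN(\bA\bB,xy)\le\cN(\bA,x)+\cN(\bB,y).
\end{equation}
A sequence $(\bA_n)$ is \emph{negligible} if $\cN(\bA_n,x)\to0$ for all $x>0$. This holds if its rank is $o(p)$ or if $\|\bA_n\|_F^2=o(p)$. It is \emph{tight} if $\lim_{x\to\infty}\limsup_n\cN(\bA_n,x)=0$. This holds if $\|\bA_n\|_F^2=O(p)$ or if $F^{\bA_n\bA_n^\top}$ converges weakly. The next lemma is immediate from \eqref{eq:fan}. Its version for convergence in probability follows by passing to subsequences.

\begin{lemma}\label{lem:pert}
The product of a negligible and a tight sequence is negligible. If $\bB_n-\bA_n$ is negligible and $F^{\bA_n\bA_n^\top}\to\mu$, then $F^{\bB_n\bB_n^\top}\to\mu$.
\end{lemma}

We use the following form of the generalized \MP\ theorem. It is contained in \cite[Theorem 4.1]{BS}, whose Lindeberg condition follows from the moment bound below. The limit is identified in \cite{Si}.

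\begin{lemma}\label{lem:mp}
Let $p/n\to\gamma$, and let $\bXi$ be a $p\times n$ matrix with i.i.d.\ entries whose law may depend on $n$. Assume that they have mean zero, variance one and fourth moment $o(n)$. If $\bA$ is a non-random $p\times p$ matrix with $F^{\bA\bA^\top}\to H$, then $F^{\bA\bXi\bXi^\top\bA^\top/n}\to F^{\gamma,H}$ in probability.
\end{lemma}

\begin{lemma}\label{lem:prop}
\begin{itemize}
\item[(a)] The map $H\mapsto F^{\gamma,H}$ is injective. In particular, $F^{\gamma,H}\ne\delta_0$ if $H\ne\delta_0$.
\item[(b)] If $H$ has compact support, then so has $F^{\gamma,H}$.
\item[(c)] Let $H$ have finite mean $m$. The law $\underline F=\gamma F^{\gamma,H}+(1-\gamma)\delta_0$ has mean at most $\gamma m$ and is supported in $[\gamma m_\gamma,\infty)$, where
\[
m_\gamma=\int_0^\infty\Big(\sqrt{H((s,\infty))}-\gamma^{-1/2}\Big)_+^2\,ds\ \uparrow\ m\qquad\text{as }\gamma\to\infty .
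\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $w(z)=1-\gamma-\gamma zs(z)$, so that $w(iy)\to1$ as $y\to\infty$. By \eqref{eq:s}, the Stieltjes transform of $H$ takes the value $w(z)s(z)$ at $z/w(z)$. For $z=iy$ with $y$ large, these points form a non-trivial curve in $\C^+$. So $s$ determines $H$ by the identity theorem.

(b) and (c). Let $\bXi$ be standard Gaussian, and let $\bB$ be diagonal with entries $H^{-1}((l-1)/p)$, $1\le l\le p$, where $H^{-1}$ is the quantile function and $H^{-1}(0)=0$. By Lemma~\ref{lem:mp}, $\underline F$ is the limiting spectral distribution of $\bXi^\top\bB\bXi/n$. The boundedness of $\|\bXi\|^2/n$ gives (b), and $\tr\bB\le pm$ gives the bound on the mean. Next, $\bXi^\top\bB\bXi=\int_0^\infty\bXi_s^\top\bXi_s\,ds$, where $\bXi_s$ consists of the rows $l$ with $B_{ll}>s$. By \cite{BY}, almost surely
\[
\liminf\lambda_{\min}(\bXi_s^\top\bXi_s/n)\ge\Big(\sqrt{\gamma H((s,\infty))}-1\Big)_+^2 .
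\]
Fatou's lemma gives the claim on the support, and monotone convergence gives $m_\gamma\uparrow m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} {\sc Akama, Y.} Correlation matrix of equi-correlated normal population: fluctuation of the largest eigenvalue, scaling of the bulk eigenvalues, and stock market. arXiv:2212.05504.

\bibitem{AH} {\sc Akama, Y., and Husnaqilati, A.} A dichotomous behavior of Guttman-Kaiser criterion from equi-correlated normal population. arXiv:2210.12580.

\bibitem{BS} {\sc Bai, Z., and Silverstein, J.~W.} {\em Spectral Analysis of Large Dimensional Random Matrices}, second ed. Springer, New York, 2010.

\bibitem{BY} {\sc Bai, Z.~D., and Yin, Y.~Q.} Limit of the smallest eigenvalue of a large-dimensional sample covariance matrix. {\em Ann. Probab. 21} (1993), 1275--1294.

\bibitem{BZ} {\sc Bai, Z., and Zhou, W.} Large sample covariance matrices without independence structures in columns. {\em Statist. Sinica 18} (2008), 425--442.

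\bibitem{CR} {\sc Chow, Y.~S., and Robbins, H.} On sums of independent random variables with infinite moments and ``fair'' games. {\em Proc. Nat. Acad. Sci. U.S.A. 47} (1961), 330--335.

\bibitem{DHY} {\sc Dong, Z., Heiny, J., and Yao, J.} Quadratic form of heavy-tailed self-normalized random vector with applications in $\alpha$-heavy \MP\ law. arXiv:2603.07132.

\bibitem{DY} {\sc Dong, Z., and Yao, J.} Necessary and sufficient conditions for the \MP\ law for sample correlation matrices. {\em Statist. Probab. Lett.} (2025).

\bibitem{DH} {\sc D\"ornemann, N., and Heiny, J.} Limiting spectral distribution for large sample correlation matrices. arXiv:2208.14948.

\bibitem{EK} {\sc El~Karoui, N.} Concentration of measure and spectra of random matrices: applications to correlation matrices, elliptical distributions and beyond. {\em Ann. Appl. Probab. 19} (2009), 2362--2405.

\bibitem{Er} {\sc Erd\H os, P.} On a theorem of Hsu and Robbins. {\em Ann. Math. Statist. 20} (1949), 286--291.

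\bibitem{Fe} {\sc Feller, W.} {\em An Introduction to Probability Theory and Its Applications, Vol.~II}, second ed. Wiley, New York, 1971.

\bibitem{FK} {\sc F\"uredi, Z., and Koml\'os, J.} The eigenvalues of random symmetric matrices. {\em Combinatorica 1} (1981), 233--241.

\bibitem{He} {\sc Heiny, J.} Large sample correlation matrices: a comparison theorem and its applications. {\em Electron. J. Probab. 27} (2022), 1--20.

\bibitem{HY} {\sc Heiny, J., and Yao, J.} Limiting distributions for eigenvalues of sample correlation matrices from heavy-tailed populations. {\em Ann. Statist. 50} (2022), 3249--3280.

\bibitem{Ji} {\sc Jiang, T.} The limiting distributions of eigenvalues of sample correlation matrices. {\em Sankhy\=a 66} (2004), 35--48.

\bibitem{Li} {\sc Li, Y.} Large sample correlation matrices with unbounded spectrum. {\em J. Multivariate Anal.} (2025).

\bibitem{LLLXZ} {\sc Li, Y., Lin, Z., Liu, Y., Xie, J., and Zhao, H.} Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.

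\bibitem{MP} {\sc Mar\v cenko, V.~A., and Pastur, L.~A.} Distribution of eigenvalues in certain sets of random matrices. {\em Mat. Sb. (N.S.) 72 (114)} (1967), 507--536.

\bibitem{Pi} {\sc Pinelis, I.} Optimum bounds for the distributions of martingales in Banach spaces. {\em Ann. Probab. 22} (1994), 1679--1706.

\bibitem{Si} {\sc Silverstein, J.~W.} Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. {\em J. Multivariate Anal. 55} (1995), 331--339.

\bibitem{Ya} {\sc Yaskov, P.} Necessary and sufficient conditions for the Marchenko-Pastur theorem. {\em Electron. Commun. Probab. 21} (2016), Paper No.~73.

\end{thebibliography}
\end{document}
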